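# Slower than stretched exponential dynamics of frustrated spins on a small-world network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahajan and Gade reported stretched exponential decay of persistence for coupled logistic maps on a small-world network. They explained it by a frustrated Ising-type model, whose fitted stretching exponent rises from 0.36 to 1 with the rewiring probability $p$. We study this model rigorously in the thermodynamic limit. For every $p<1$ and every tie-breaking probability in $(0,1)$, the persistence obeys $P(t)\ge\exp[-C(\log t)^A]$. The asymptotic stretching exponent is therefore zero, and no stretched exponential can describe the long-time decay. For $p$ close to 1 we also prove a power-law upper bound. At $p=1$, with fair tie-breaking, the decay is exponential, so the exponent jumps from 0 to 1. The slow decay comes from rare segments in which the rewired links act as one-way barriers for domain walls. The same bounds hold for a deterministic lattice of chaotic piecewise linear maps.

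## 1. Introduction

Extended systems far from equilibrium can remember their initial state for a very long time. Coupled map lattices [1] are a convenient setting for this question, and small-world networks [2] allow one to pass gradually from local to random connections. A sensitive measure of memory is the persistence $P(t)$, the fraction of sites that have not left their initial state up to time $t$ [3]. In the zero-temperature Ising chain it decays as $t^{-3/8}$ [4], and parallel updating doubles this exponent [5].

Frustrated systems often show a different law, $P(t)\sim\exp(-ct^\beta)$ with $0<\beta<1$. It has been fitted for the axial next-nearest-neighbour Ising chain [6] and, recently, for antiferromagnetic oscillator lattices [7]. Mahajan and Gade [8] found it on the critical lines of coupled logistic maps on a small-world network. They attributed it to exchange frustration and introduced an antiferromagnetic spin model to explain it. For that model they fitted $\beta=0.36$ at $p=0$ and $\beta\to1$ as $p\to1$. These results are numerical, and a fit over a finite time range cannot decide the asymptotic law.

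Quenched disorder offers a competing mechanism, since rare regions can have very long lifetimes [9]. Juhász and Kovács [10] used a phenomenological argument of this kind to predict algebraic persistence, or $\exp[-C(\log t)^d]$ in dimension $d>1$, for the disordered contact process. Muñoz et al. [11] conjectured that rare-region effects are typically absent for the contact process on infinite-dimensional networks. Rigorous work exists on blocking in disordered magnets [12] and on majority dynamics on undirected trees [13]. We know of no rigorous long-time bound for the model of [8].

We show that rare regions rule out the stretched exponential in this model for every $p<1$. The rare-region idea is the one used in [9–11], and the work here is to prove that long-lived regions exist. This is delicate because a rewired link can either help or harm a domain, and the time correlations of the spin it reads are unknown. We use a multiscale argument of the kind developed for walks in dynamic random environments [14], but without assuming mixing in time.

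Our theorem concerns the spin model and an equivalent lattice of maps. It does not settle the decay law of the logistic lattice itself.

## 2. Model

We use the spin model of [8]. Each site $i$ of a ring of $N$ sites has four links, to $i\pm1$ and $i\pm2$. Each link is independently rewired, with probability $p$, to a uniformly chosen site. The spins at the ends of these links are the *inputs* of $i$.

The initial spins $s_i(0)=\pm1$ are independent and unbiased. All spins are updated together. A spin takes the sign opposite to the sum of its inputs, and if the sum is zero it changes with probability $q$. We allow any $0<q<1$, which includes the value $q=0.05$ of [8].

Following the definition of persistence in [8], we compare spins at even times:

$$P(t)=\lim_{N\to\infty}\mathbb P\{s_0(2u)=s_0(0)\text{ for }0\le u\le t\}.$$

The probability includes the average over networks.

**Majority form.** Put $\sigma_i(t)=(-1)^ts_i(t)$. This spin follows the majority of its inputs. At a tie it is kept with probability $q$ and reversed with probability $\bar q=1-q$.

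We resolve ties with independent uniform variables $U_i(t)\in[0,1]$, called *coins*. A tie gives $+$ if $U_i(t)\le q$ when $\sigma_i(t)=+$, and if $U_i(t)\le\bar q$ when $\sigma_i(t)=-$.

Let $\kappa=\min(q,\bar q)$. A coin below $\kappa$ always resolves a tie as $+$, and a coin above $1-\kappa$ always resolves it as $-$. Thus a site with at least two inputs of a given sign can be *forced* to take that sign. Any $j$ such prescriptions are all met with probability at least $\kappa^j$.

**Infinite network.** Up to a fixed time, the origin depends on a bounded number of sites. With probability tending to one as $N\to\infty$, the rewired links among them land far from each other and from the origin. Hence $P(t)$ is the persistence of the origin in the following network: a line $\mathbb Z$ in which each rewired link points to the origin of its own independent copy of the network.

We call the spin history read through a rewired link a *signal*. The signals entering a line are independent of each other and of the line's links, initial spins and coins. Their common law $\nu_0$ is the law of the history of any one site, and it is invariant under a change of sign.

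A site is *plain* if none of its links is rewired, and *free* if all four are.

**Equivalent coupled maps.** A standard construction [15] makes the model deterministic. Give site $i$ a variable $x_i\in[0,1)$, set $s_i=+1$ exactly when $x_i\ge1/2$, and put $z_i=2x_i \bmod 1$. Compute the new spin $s_i'$ by the rule above, changing a tied spin exactly when $z_i<q$. Then set

$$x_i'=\frac{f(z_i)}2+\frac{1+s_i'}4,\qquad f(z)=\begin{cases}z/q,&z<q,\\ (z-q)/\bar q,&z\ge q.\end{cases}$$

These maps are expanding. For independent uniform initial values, the events $z_i(t)<q$ are independent, have probability $q$, and are independent of the initial spins. The coarse-grained variables therefore have exactly the law of the spin model.

## 3. Phase diagram and dynamic behavior

Throughout, $c$ and $C$ are positive constants that do not depend on time. We ignore the rounding of long time intervals to integers.

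**Theorem.** *Let $0<q<1$ and $t\ge2$.*

*(a) For $p=0$, $P(t)\ge c/t$. There is $A=A(q)<\infty$ such that, for every $0<p<1$,*
$$P(t)\ge\exp[-C(\log t)^A].$$

*(b) There are $p_0<1$ and $\alpha>0$ such that $P(t)\le Ct^{-\alpha}$ for $p_0\le p\le1$.*

*(c) For $p=1$, $P(t)\le C\exp[-c(\log t)^{\log_23}]$. If also $q=1/2$, then*
$$8^{-t}\le P(t)\le2e^{-7t/64}.$$

In particular, the stretching exponent

$$\beta=\lim_{t\to\infty}\frac{\log[-\log P(t)]}{\log t}$$

is zero for every $p<1$. For $q=1/2$ it equals one at $p=1$. For $p_0\le p<1$ the persistence does tend to zero, but $-\log P(t)$ grows only like a power of $\log t$.

This does not conflict with fits over a finite time range. At fixed $t$, $P(t)$ is a polynomial in $p$, so on any fixed range the curves for $p$ near 1 resemble the curve for $p=1$.

We prove (a) in three stages. First we control domain walls on plain segments. Next we show that long plain segments emit slowly varying signals. Finally we use these signals as barriers in a long-lived trap. Parts (b) and (c) are proved after that.

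### 3.1 Domain walls on the ring

We say that two *edges* $l<r$ enclose a $+$ block if:

- all sites strictly between them are $+$;
- at least one of $l-1,l$ is $+$;
- at least one of $r,r+1$ is $+$.

Blocks of $-$ spins are defined in the same way. A *lazy step* is $+1$ or $-1$ with probability $q\bar q$ each, and $0$ otherwise.

**Lemma 1.** *Suppose $r-l\ge5$ and the sites $l-1,\dots,r+1$ are plain. Whatever the spins outside, the edges can be updated so that they still enclose a block at the next time. Each edge either rests or makes a lazy step, and it never rests twice in succession. The lazy steps of the two edges are independent.*

*Proof.* Every site strictly between the edges has at least three $+$ inputs and stays $+$. We treat the right edge, using only that $r-4,\dots,r-1$ are $+$.

If $\sigma_r=-$, then $\sigma_{r+1}=+$. Site $r$ then has three $+$ inputs and becomes $+$. We let the edge rest.

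If $\sigma_r=+$, both $r$ and $r+1$ have at least two $+$ inputs. Let $E_j$ be the event that the coin of site $j$ would resolve a tie as $+$. There are two cases.

- If $\sigma_{r+1}=-$, move the edge right on $E_r\cap E_{r+1}$ and left on $E_r^c\cap E_{r+1}^c$. In the remaining cases one of the two sites is $+$, and the edge stays.
- If $\sigma_{r+1}=+$, site $r$ certainly stays $+$. Move the edge right on $E_r^c\cap E_{r+1}$ and left on $E_r\cap E_{r+1}^c$. Otherwise it stays.

Each move has probability $q\bar q$. The left edge is treated by reflection and uses different coins. ∎

Now take $p=0$. With probability $2^{-7}$, the sites $-3,\dots,3$ all start as $+$. A lazy walk stays on one side of its starting point for $2t$ steps with probability at least $c/\sqrt t$. Requiring this of both edges gives $P(t)\ge c/t$.

Frustration also permits the pattern $++--++--\cdots$, which contains no blocks. We say that there is a *defect* at $x$ if $\sigma_x=\sigma_{x+2}$, and that an interval is *striped* if it contains no such pair. A plain site whose four neighbours lie in a striped interval reverses at the next step.

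**Lemma 2.** *Suppose there is a defect at $x$ and the sites $x-2,\dots,x+4$ are plain. Then three consecutive equal spins can be forced in this interval within two steps. On plain sites, a run of at least three equal spins can be forced to persist and to grow by one site per step at either end.*

*Proof.* The last statement holds because every site in the run, or next to it, has two inputs in the run.

For the first statement, shift the origin and choose the sign so that $\sigma_{-1}=\sigma_1=+$. We may assume $\sigma_0=-$. The sites $-1,0,1$ can all be forced to $+$ unless $\sigma_2=\sigma_3=-$ or $\sigma_{-2}=\sigma_{-3}=-$. By reflection, assume the former. Then sites 1 and 2 can be forced to $-$, and three cases remain.

- If $\sigma_{-2}=-$, site 0 can be forced to $-$ as well.
- If $\sigma_{-2}=\sigma_{-3}=+$, the sites $-3,-2,-1$ already form a run.
- Otherwise $\sigma_{-3}=-$, and sites $-2,-1$ can be forced to $-$. With $\pm1$ and $\pm2$ all negative, the sites $-1,0,1$ can be forced to $-$ at the following step. ∎

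### 3.2 Slow signals

**Proposition 3.** *There is $\delta=\delta(q)>0$ with the following property. For every $0<p<1$ and every $n$, there is a law $\nu$ of signals such that $\nu\le C\nu_0$, with $C=C(n,p,q)$, and*

$$\nu\{\xi(u)=+\text{ for }t\le u\le t+n\}\ge\delta\qquad\text{for all }t\ge0.$$

*Proof.* Take $R$ large with $R^2\ge n$, and put $K=8R$. Condition a line on the following event:

- the sites $-K,\dots,K$ are plain and start with equal spins;
- the two sites $-K-2$ and $-K-1$ are free.

In Steps 1–5 all constants depend only on $q$.

*Step 1: creating a defect.* Two independent signals agree at three given times with probability at least $1/8$, by the Cauchy–Schwarz inequality. By sign symmetry, the same bound holds for their being opposite at those times.

Call a time $u$ *open* if both free sites are tied at times $u,u+1,u+2$. Their eight signals form four pairs, so a given time is open with probability at least $2^{-12}$.

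At an open time, force both free sites to $+$ for three steps. We can then force $-K$ to be $+$ at time $u+2$, the sites $-K,-K+1$ at time $u+3$, and the sites $-K,-K+1,-K+2$ at time $u+4$. Extending this run to five sites gives a defect at $-K+2$.

*Step 2: reaching the centre.* We claim that, with probability at least $c$, a run of six equal spins appears within a bounded distance of 0 in at most $CK$ further steps. Let $H$ be a large constant, fixed below. By Lemma 2 it suffices to obtain a defect in $[-H-20,8]$.

Let $x$ be the last defect not exceeding 8, and suppose $x<-H-20$. Then $[x+1,10]$ is striped. We stop successfully if a defect ever appears in $[0,8]$. Until then, the stripes can be lost only from their left end, by at most two sites per step.

Use Lemma 2 to force a run in $[x-2,x+4]$, say of sign $+$. The interval $[x+5,10]$ is still striped. Choose $y\in\{x+H+5,x+H+6\}$ with $\sigma_y\ne\sigma_{y+1}$.

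Each of the sites $y$ and $y+1$ has two inputs of the opposite sign inside $[y,10]$. We can therefore force both to reverse at every step, which keeps $[y,10]$ striped. Meanwhile we extend the run to $y-1$. The number of prescriptions is bounded in terms of $H$.

Now stop forcing. Let $b$ be the last site of the run. Since $[b+1,10]$ is striped, the front has one of two forms, where the bar follows site $b$:

$$\text{(I)}\quad\cdots+++\,|--++--\cdots,\qquad\text{(II)}\quad\cdots+++\,|-++--+\cdots.$$

In (I), site $b$ is tied, and $b+1,b+2$ become $+$. In (II), sites $b,b+1$ become $+$, and $b+2$ is tied. In both cases the later sites reverse.

If the tied spin is kept, the same form reappears two sites further right. Otherwise (I) becomes (II) with last site $b-1$, and (II) becomes (I) with last site $b+1$.

Put $\varphi=b$ in form (I) and $\varphi=b+1$ in form (II). At each step, $\varphi$ rises by 2 with probability $q$ and is otherwise unchanged.

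Follow the left edge $l$ as in Lemma 1, moving it back to $-K+1$ whenever it is at $-K$. Count time from the end of the forcing. Then $\varphi_0-l_0\ge H$, and

$$l_t-l_0\le\max_{u\le t}(Q_t-Q_u)$$

for a martingale $Q$ with increments bounded by 1.

By the Azuma–Hoeffding inequality and a sum over $u$ and $t$, we can fix $H\ge14$ so that, with probability at least $1/2$,

$$l_t-l_0\le\frac H4+\frac{qt}2,\qquad \varphi_t-\varphi_0\ge qt-\frac H4\qquad\text{for all }t.$$

On this event $\varphi_t-l_t\ge7$, so the descriptions of both ends remain valid. Also $\varphi$ reaches 3 within $CK$ steps. The run then covers sites 0 and 2, which gives a defect at 0 and proves the claim.

*Step 3: growth.* Start from the run of six, with width $W=r-l=5$, and apply Lemma 1. Stop at the first time $\tau$ when $W\le4$, or $W\ge R$, or an edge leaves $[-K/2,K/2]$.

The width is a martingale and $3\le W_\tau\le R+1$. Let $V$ be the sum of the conditional variances of the steps of both edges up to $\tau$. Optional stopping gives

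$$\mathbb EV=\mathbb E(W_\tau-5)^2\le\mathbb E(W_\tau-3)^2\le R\,\mathbb E(W_\tau-3)=2R.$$

Since $V\ge2q\bar q\lfloor\tau/2\rfloor$, we have $\mathbb E\tau\le CR$.

To leave $[-K/2,K/2]$, an edge must move by at least $2R$. By Chebyshev's inequality this has probability at most $2R/(2R)^2=1/(2R)$. On the other hand,

$$1=\mathbb E(W_\tau-4)\le R\,\mathbb P(W_\tau\ge5).$$

Thus, with probability at least $1/(2R)$, we obtain a block of width at least $R$ whose edges lie in $[-K/2,K/2]$.

*Step 4: repeated attempts.* Call Steps 1–3 an *attempt*. Given the past and the signals, an attempt begun at an open time succeeds with probability at least $c_1/R$. Its mean duration is at most $C_1R$.

Let $T=BR^2$ and $t\ge T$. With probability at least $2^{-13}$, at least $2^{-13}T$ of the times in $[t-T,t)$ are open. Condition on signals with this property. Begin an attempt at the first open time, and after each failure begin another at the next open time.

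If no attempt has succeeded by time $t$, one of two things has happened.

- The first $R$ attempts all failed. This has probability at most $e^{-c_1}$.
- At most $R$ attempts covered all the open times. By Markov's inequality this has probability at most $2^{13}C_1/B$.

Fix $B$ so that these two bounds sum to less than 1. Then, with probability at least $c$, an attempt succeeds during $[t-T,t]$. For $t<T$, the initial condition supplies such a block instead.

*Step 5: survival.* By Lemma 1 and the invariance principle, with probability at least $c$ both edges stay within $R/4$ of their starting points for the next $(B+1)R^2$ steps. At least $R/3$ sites of $[-K,K]$ then keep their sign throughout $[t,t+n]$.

Let $\nu$ be the law, under our conditioning, of the history of a uniformly chosen site of $[-K,K]$. This law is sign symmetric, so the required bound holds with some $\delta(q)>0$. Each site has unconditioned law $\nu_0$, and the conditioning event has positive probability. Hence $\nu\le C\nu_0$. ∎

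### 3.3 Trap times

A domain wall in our trap will be compared with the following walk on $\mathbb Z$. Each site $x$ carries an independent signal $\xi_x$. Each space-time point is independently marked with probability $\rho\in(0,1)$.

At a marked point the walk steps up. At an unmarked point it steps down if $\xi_x(t)=-$, and stays if $\xi_x(t)=+$.

A *descent* of $(x,x+L]$ is a piece of trajectory from $x+L$ to $x$ that stays in this interval until its last step. Descents of disjoint intervals depend on independent variables.

**Proposition 4.** *Given $\rho$ and $\delta$, there are $n$, $A$ and $C$ with the following property. Suppose each signal is $+$ throughout any given window of $n$ steps with probability at least $\delta$. Then for every $t\ge2$ there is $L\le C(\log t)^A$ such that a given interval of $L$ sites has a descent during $[0,t]$ with probability at most $1/4$.*

*Proof.* Fix $\gamma\in(0,1)$ with $\gamma\log(1/\rho)\le\delta/2$, and put $\eta=\gamma/40$. For a large $T_0$, define

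$$n=T_0^2,\qquad L_0=\Big\lceil\frac{\gamma\log T_0}{8\delta}\Big\rceil,$$

$$T_{k+1}=T_k^{1+\eta},\qquad L_k=2^kL_0,\qquad \gamma_k=\frac\gamma2\Big[1+(1+\eta)^{-k/2}\Big].$$

We follow two quantities.

- $d_k$ is the supremum, over intervals of $L_k$ sites and windows of $T_k^2$ steps, of the probability of a descent.
- $M_k=\sup_{x,t}\mathbb E\,\pi_k(x,t)^{-\gamma_k}$. Here $\pi_k(x,t)$ is the probability, given the signals, that the walk from $(x,t)$ reaches $x+L_k$ within $T_k$ steps without going below $x$.

We prove by induction that

$$d_k\le T_k^{-\gamma/8},\qquad M_k\le3^kM,\tag{1}$$

where $M$ does not depend on $T_0$.

*First scale.* A signal that is $+$ throughout the window prevents a descent. Thus $d_0\le(1-\delta)^{L_0}\le T_0^{-\gamma/8}$.

Let $x+G$ be the first site at or above $x$ whose signal is $+$ throughout $[t,t+T_0]$. Then $\mathbb P(G\ge j)\le(1-\delta)^j$. With probability at least $\rho^G$, the walk goes straight up by $\min(G,L_0)$ sites.

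If it has not finished, it can no longer fall below $x+G$, and any $L_0$ consecutive upward steps complete the climb. Since $\rho^{L_0}\ge\rho T_0^{-1/16}$, such a sequence occurs in time with probability at least $1/2$. Therefore $\pi_0\ge\rho^G/2$, and

$$M_0\le2\sum_{j\ge0}e^{-\delta j/2}=:M.$$

Now assume (1) at scale $k$. Then $L_kM_k\le T_k^{o(1)}$, where $o(1)\to0$ as $T_0\to\infty$, uniformly in $k$.

*Two successive climbs.* Let $\psi(x,t)$ be the probability, given the signals, of climbing $2L_k$ sites within $2T_k$ steps without going below $x$. Then

$$\psi(x,t)\ge\pi_k(x,t)\sum_uw_u\,\pi_k(x+L_k,u),$$

where $w$ is the distribution of the arrival time of a successful first climb. The first climb depends only on signals below $x+L_k$, and the second only on the others. Jensen's inequality gives

$$\mathbb E\psi^{-\gamma_k}\le M_k^2.\tag{2}$$

*Holding times.* Let $J$ be an interval of at most $2L_k$ sites. Divide a window of $2T_km$ steps into $m$ equal parts, starting at times $t_1,\dots,t_m$. Put $\psi_i=\min_{y\in J}\psi(y,t_i)$.

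Given the signals, a walk remains in $J$ throughout the window with probability at most $\exp(-\sum_i\psi_i)$. If $\sum_i\psi_i<\sqrt m$, convexity gives $m^{-1}\sum_i\psi_i^{-\gamma_k}\ge m^{\gamma/4}$. By (2) and Markov's inequality, this has probability at most $2L_kM_k^2m^{-\gamma/4}$.

Summing over starting points, we obtain

$$\mathbb P(\text{some trajectory stays in }J\text{ throughout the window})\le T_k^{o(1)}m^{-\gamma/4}.\tag{3}$$

*Descents at the next scale.* Consider a descent of $2L_k$ sites within a window of $T_{k+1}^2$ steps.

If it lasts less than $T_k^2/2$ steps, it lies in one of $O(T_k^{2\eta})$ fixed windows of length $T_k^2$. It contains a descent of each half of the interval, and these two events are independent.

If it lasts longer, the trajectory stays in the interval throughout one of $O(T_k^{2\eta})$ fixed windows of length $T_k^2/8$. By (3),

$$d_{k+1}\le T_k^{2\eta+o(1)}\big(d_k^2+T_k^{-\gamma/4}\big)\le T_k^{-\gamma/5+o(1)}\le T_{k+1}^{-\gamma/8}.$$

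*Climbs at the next scale.* Suppose the walk from $(x,t)$ completes the first climb of $L_k$ sites. It can fail to complete the whole climb only if one of the following occurs:

- there is a descent of $(x,x+L_k]$ during $[t,t+T_{k+1}]$;
- some trajectory stays in $(x,x+2L_k)$ throughout $[t+T_k,t+T_{k+1}]$.

Let $\varepsilon$ be the probability of this union, given the signals. Then $\pi_{k+1}\ge\pi_k-\varepsilon$. By (1) and (3), $\mathbb E\varepsilon\le T_k^{-\eta\gamma/8}$.

The event $D=\{\varepsilon>\pi_k/2\}$ requires $\varepsilon>T_k^{-\eta\gamma/16}/2$ or $\pi_k<T_k^{-\eta\gamma/16}$. Markov's inequality therefore gives $\mathbb P(D)\le T_k^{-\chi}$, with $\chi=\eta\gamma^2/64$.

Outside $D$ we use $\pi_{k+1}\ge\pi_k/2$. On $D$ we use $\pi_{k+1}\ge\psi$, together with (2) and Hölder's inequality. This gives

$$M_{k+1}\le2M_k+M_k^2\,T_k^{-\chi(1-\gamma_{k+1}/\gamma_k)}.$$

Since $1-\gamma_{k+1}/\gamma_k\ge(\eta/8)(1+\eta)^{-k/2}$, the last factor is at most

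$$T_0^{-(\chi\eta/8)(1+\eta)^{k/2}}.$$

For large $T_0$ this is below $1/(3^kM)$ for every $k$. Hence $M_{k+1}\le3^{k+1}M$, which completes the induction.

Finally, take the least $k$ with $T_k^2\ge t$, and set $L=L_k$. Then $d_k\le1/4$ for large $T_0$, and $L\le C(\log t)^A$ with $A=\log2/\log(1+\eta)$. ∎

**Proof of part (a) for $0<p<1$.** Take $\delta$ from Proposition 3. Apply Proposition 4 with $\rho=\kappa^2$ and time $2t$ to obtain $n$ and $L$. For this $n$, take $\nu$ from Proposition 3.

Require the following arrangement around the origin.

- Site 0 is plain.
- For $1\le i\le L+1$, the only rewired link of $i$ is the one originally directed to $i+2$.
- The sites $-L-1,\dots,-1$ form the mirror image.
- All these sites start as $+$.

This has probability at least $e^{-CL}$. Since $\nu\le C\nu_0$, replacing the law of the $2L+2$ signals by $\nu$ costs at most another factor $e^{-CL}$ in a lower bound.

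Suppose all spins in $[-X',X]$ are $+$, with $2\le X,X'\le L+1$. At the next step:

- Every site strictly inside has at least three local $+$ inputs and stays $+$.
- Site $X$ has two local $+$ inputs, so it stays $+$ if its signal is $+$.
- If the coins at $X$ and $X+1$ are both below $\kappa$, then $X$ stays $+$, and $X+1$ becomes $+$ provided $X\le L$.

We may therefore let $X$ follow the walk of Proposition 4, started at $L+1$, with upward steps from $L+1$ suppressed. The same holds for $X'$.

To reach 1, either walk must make a descent of $(1,L+1]$. With probability at least $1/2$, neither does so by time $2t$, and the origin stays $+$. Thus

$$P(t)\ge\tfrac12e^{-CL}\ge\exp[-C(\log t)^A].$$

The exponent $A$ depends only on $\rho$ and $\delta$, and hence only on $q$. ∎

### 3.4 Decay for large rewiring probability

For the upper bounds we estimate how hard it is to reverse the origin. Fix a time $t_0$, and let $\mathcal G$ consist of the network and all spins up to $t_0$. For $t\ge t_0$ and $w\ge1$, put

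$$Y(t,w)=\min\Big\{t-t_0,\ -\log\mathbb P\big(\sigma_0=-\text{ at times }t,\dots,t+w-1\mid\mathcal G\big)\Big\}.$$

All bounds below are uniform in $t_0$ and $t$.

**Lemma 5.** *For each $\theta>0$ there are $p_0<1$ and $C$ such that $\mathbb P\{Y(t,w)>Cw^2\}\le\theta$ for all $p\ge p_0$ and all $w$. For $p=1$,*

$$\mathbb P\{Y(t,1)\ge y\}\le C\exp(-cy^{\log_23}).$$

*Proof.* Call a site *0-blocked* at time $u$ if its spin is $+$. Call it *$(k+1)$-blocked* at time $u$ if it is not free, or if at least three of its inputs are $k$-blocked at time $u-1$.

Define *$k$-jammed* by the same recursion, with no site 0-jammed. This property depends only on the network, and a $k$-jammed site is $k$-blocked at every time.

Let $b_k$ and $j_k$ be the probabilities of being $k$-blocked and $k$-jammed. They are the iterates of

$$g(x)=1-p^4+p^4(4x^3-3x^4),$$

started at $1/2$ and at 0 respectively.

For $p^4\ge0.98$ we have $b_2\le0.2$. Moreover, $g$ maps $[0,0.2]$ into itself with slope at most $1/2$. Thus $j_k\le2(1-p^4)$, and $b_k-j_k\le2^{-k}$ for $k\ge2$. The origin is therefore $k$-blocked at some time of the window with probability at most

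$$h=j_k+w(b_k-j_k)\le2(1-p^4)+w2^{-k}.$$

Suppose $t-k\ge t_0$. If the origin is not $k$-blocked at time $u$, it has two unblocked inputs, each of these has two, and so on. This binary tree ends in negative spins at depth $k$. Forcing fewer than $2^k$ coins on the tree makes $\sigma_0(u)=-$.

These coins are independent of $\mathcal G$ and of the spins at depth $k$. By Markov's inequality, the conditional probability given $\mathcal G$ that the whole window is unblocked is at least $1/2$, except with probability $2h$. Outside that event,

$$Y(t,w)\le w2^k\log(1/\kappa)+\log2.$$

If $t-k<t_0$, the same bound holds because $Y<k$.

Choosing $2^k$ of order $w/\theta$, and $p_0$ close to 1, proves the first assertion. For $p=1$ we have $2b_1=5/8$ and $2b_{k+1}\le(2b_k)^3$. Hence $b_k\le e^{-c3^k}$, which proves the second. ∎

**Lemma 6.** *There are $p_0<1$ and $\Lambda<\infty$ such that $\mathbb E\,e^{Y(t,1)/\Lambda}\le3$ for $p\ge p_0$.*

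*Proof.* We bring a negative pulse to the origin from the right. For $m\ge0$, consider the triple $\{m,m+1,m+2\}$. Assign to each of $m$ and $m+1$ its two right-going links. Assign to $m+2$ its two links of length one. Unless rewired, these six links end in the next triple $\{m+1,m+2,m+3\}$.

Let $\ell$ be the first $m$ for which all six are rewired. The triples $m=0,3,6,\dots$ use disjoint links, so

$$\mathbb P(\ell\ge j)\le(1-p^6)^{\lceil j/3\rceil}.$$

Let $S=\{t,\dots,t+w-1\}$. We can make the origin negative on $S$ by forcing triple $m$ to be negative on $S-m$, for $m=\ell,\dots,0$. This uses at most $3w(\ell+1)$ coins, provided the assigned rewired links read $-$ at the required times.

There are at most $6(\ell+1)$ such links. Each is used for at most three consecutive values of $m$. It is therefore enough that the $j$-th signal be negative on a window of $w+2$ times, starting at some $t_j\in[t-\ell-1,t-1]$.

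Put $F=1+3\log(1/\kappa)$. Independence of the signals gives

$$Y(t,w)\le Z:=Fw(\ell+1)+\sum_jY_j.\tag{4}$$

Given the links of the line, the $Y_j$ are independent, and $Y_j$ is distributed as $Y(t_j,w+2)$.

The cut-off in the definition of $Y$ does not spoil (4). If $t-\ell-1<t_0$, we omit the sum, and the first term already exceeds $t-t_0$. If some $Y_j$ equals its cut-off $t_j-t_0$, then again $Z\ge t-t_0$.

A pulse from the left gives a second bound of the form (4). It uses a disjoint set of links, so it is independent of the first. Consequently

$$\mathbb P\{Y(t,w)>y\}\le\mathbb P(Z>y)^2.\tag{5}$$

Set $w_d=2d+1$ and $\Lambda_d=\Lambda(5/4)^d$. Take $\Lambda$ so large that $\Lambda_d\ge\max(Fw_d,Cw_d^2)$ for all $d\ge0$. Here $C$ comes from Lemma 5, for a value of $\theta$ fixed below.

We show by induction on $t$ that $\tilde Y=Y(t,w_d)/\Lambda_d$ satisfies $\mathbb Ee^{\tilde Y}\le3$ for every $d$. This is clear at $t=t_0$. For later times, (4) and the induction hypothesis give

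$$\mathbb E\exp\Big(\frac{4Z}{5\Lambda_d}\Big)\le\mathbb E\,(3^6e)^{\ell+1}\le C_0.$$

For $p$ close to 1, $C_0$ is an absolute constant.

By (5), $\mathbb P(\tilde Y>y)\le C_0^2e^{-8y/5}$. Hence $\mathbb Ee^{3\tilde Y/2}\le C_2$, another absolute constant. Lemma 5 gives $\mathbb P(\tilde Y>1)\le\theta$, and Hölder's inequality yields

$$\mathbb Ee^{\tilde Y}\le e+C_2^{2/3}\theta^{1/3}.$$

This is at most 3 for a small absolute $\theta$. The case $d=0$ is the lemma. ∎

**Proof of part (b).** For large $t$, let $\Delta$ be the largest even integer below $\frac12\log t$, and put $m=\lfloor2t/\Delta\rfloor$. For $0\le j<m$, let $f_j$ be the probability that $\sigma_0((j+1)\Delta)=-$, given the network and the history up to time $j\Delta$.

Lemma 6 gives $\mathbb P(f_j<e^{-\Delta})\le3e^{-\Delta/\Lambda}$. By Markov's inequality, at least half of the $f_j$ are at least $e^{-\Delta}$, except with probability $6e^{-\Delta/\Lambda}$.

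Since $e^f(1-f)\le1$, the sequence

$$\exp\Big(\sum_{j<k}f_j\Big)\,\mathbf 1\{\sigma_0(j\Delta)=+\text{ for }0\le j\le k\}$$

is a supermartingale in $k$. Using sign symmetry, we obtain

$$P(t)\le12e^{-\Delta/\Lambda}+2\exp(-me^{-\Delta}/2)\le Ct^{-1/(2\Lambda)}.\qquad∎$$

### 3.5 The fully rewired network

**Proof of part (c).** The first bound follows from the preceding argument, with the second assertion of Lemma 5 in place of Lemma 6.

Now let $q=1/2$, and let $\xi_1,\dots,\xi_4$ be the signals of the origin. By the collision bound of Step 1 in Section 3.2, the relations $\xi_1=-\xi_2$ and $\xi_3=-\xi_4$ hold at all the times $1,3,\dots,2t-1$ with probability at least $4^{-t}$. The origin is then tied at each of these times. Forcing these $t$ ties gives $P(t)\ge8^{-t}$.

For the upper bound, we prove by induction on the last time involved that

$$\mathbb E\exp\Big(\sum_ua_u\sigma_0(u)\Big)\le\exp\Big(\frac v2\sum_ua_u^2\Big),\qquad v=\frac{32}7,\tag{6}$$

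for all real $a_u$. With the convention $\operatorname{sign}0=0$, we have the identity

$$\operatorname{sign}(\xi_1+\xi_2+\xi_3+\xi_4)=\tfrac38\xi_1+\tfrac38\xi_2+c_3\xi_3+c_4\xi_4.$$

Here $c_3=1/4$ if $\xi_1=\xi_2$, and $c_3=1/2$ otherwise. Also $c_4=0$ if $\xi_1=\xi_2=\xi_3$, and $c_4=1/2$ otherwise. The spin $\sigma_0(u+1)$ equals this expression at time $u$, plus an independent unbiased sign when there is a tie.

Averaging over the initial spin and the coins contributes at most $\exp(\frac12\sum a_u^2)$. Next average over $\xi_4,\xi_3,\xi_2,\xi_1$, in that order, using the induction hypothesis for each. Since

$$2\left(\tfrac38\right)^2+2\left(\tfrac12\right)^2=\tfrac{25}{32},$$

the resulting constant is $1+25v/32=v$. This proves (6).

Take $a_u=1/v$ at $u=0,2,\dots,2t$ and $a_u=0$ otherwise. Markov's inequality and sign symmetry give $P(t)\le2e^{-t/(2v)}=2e^{-7t/64}$. ∎

## 4. Conclusion

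We have studied the frustrated spin model that was proposed to explain stretched exponential persistence on small-world networks. For every $p<1$, its persistence decays more slowly than any stretched exponential. The fitted exponents of [8] therefore cannot be asymptotic exponents of the infinite system. For $p$ near 1, the persistence lies between $\exp[-C(\log t)^A]$ and a power law. For fair ties, exponential decay sets in only at $p=1$.

The mechanism is a rare-region effect that survives on an infinite-dimensional network. Plain segments produce slow signals, and suitably placed rewired links turn these signals into barriers that protect a domain.

The results have several limits. The exponent $A$ is far from optimal, and our constants give no useful crossover time. We expect a true power law for $p_0\le p<1$ but have not proved it. For smaller $p$ we have not excluded a nonzero limiting persistence. The bounds take $N\to\infty$ before $t\to\infty$ and use the even-time definition of persistence. Whether similar traps control the critical lines of the coupled logistic maps remains open.
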